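\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\R{\mathcal{R}}
\def\U{\mathcal{U}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\numberwithin{equation}{section}

\begin{document}

\title{The multiplicative relations among dynamical units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f(x)$ be a monic polynomial of degree $k \geq 2$, with iterates $f^n(x)$. When the coefficients of $f$ are algebraic integers, many differences of preperiodic points, and many ratios of such differences, are algebraic units. These are the \emph{dynamical units} of Narkiewicz \cite{nark} and Morton and Silverman \cite{MS}; for $f(x) = x^k$ they are cyclotomic units. In this paper we find all multiplicative relations among these differences for the generic polynomial of degree $k \geq 3$. We also show that for every fixed polynomial over a number field, the differences within almost every cycle satisfy no relation at all.

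We first fix notation. The \emph{generic} monic polynomial is $f(x) = x^k + a_{k-1}x^{k-1} + \cdots + a_0$ over $\CC(a) := \CC(a_0, \ldots, a_{k-1})$. Let $P$ be the set of its preperiodic points in an algebraic closure. A \emph{universal relation} is an identity
\[
    \prod (\alpha - \beta)^{e(\alpha,\beta)} \in \CC^\times
\]
with integer exponents, the product running over finitely many pairs of distinct points of $P$. Throughout, ``period'' means exact period. Factoring $f(x) - \beta$ and $f^n(x) - x$ gives two families of universal relations: for $\alpha, \beta \in P$ and $n \geq 1$,
\begin{align}
    f(\alpha) - \beta &= \prod_{f(\gamma) = \beta} (\alpha - \gamma) &&\text{if } f(\alpha) \neq \beta, \tag{R1}\label{R1}\\
    f^n(\alpha) - \alpha &= \prod_{f^n(\gamma) = \gamma} (\alpha - \gamma) &&\text{if } f^n(\alpha) \neq \alpha. \tag{R2}\label{R2}
\end{align}
Cubics have a further, sporadic, relation. If $k = 3$, the points $\beta$ and $\gamma$ lie in different $2$-cycles, and $\alpha, \alpha'$ are the nonperiodic preimages of $\beta$, then
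\begin{equation}
    (\alpha - \beta)(\alpha - \gamma)(\alpha - f(\gamma)) = (\alpha' - \beta)(\alpha' - \gamma)(\alpha' - f(\gamma)). \tag{R3}\label{R3}
\end{equation}

Our first main result, proved in Section \ref{sec results}, says that this list is complete.

\begin{thm}
\label{thm generic}
Let $k \geq 3$. Every universal relation has a positive power which is a product of integer powers of the relations \eqref{R1}, \eqref{R2}, and, if $k = 3$, \eqref{R3}. Here $\alpha - \beta$ and $\beta - \alpha$ are identified.
\end{thm}

\begin{remark}
The proof uses $k \geq 3$ in an essential way, and we do not determine the universal relations in degree $2$. The results of Section \ref{sec intro nf} hold for all $k \geq 2$.
\end{remark}

\subsection{Universal relations}
Bass \cite{bass}, answering a question of Milnor, showed that the relations among the numbers $1 - \zeta$, with $\zeta$ a root of unity, are generated up to torsion by the symmetry and distribution relations. Ennola \cite{ennola} showed that the qualification about torsion is necessary. Kubert and Lang \cite{KL} developed the corresponding theory for modular units. Theorem \ref{thm generic} is the dynamical counterpart of Bass's theorem.

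Earlier work on dynamical units constructed particular relations. Examples are due to Morton and Silverman \cite[\S 7]{MS} and Benedetto \cite{benedetto}. Doyle, Fili, and Hyde \cite{DFH}, from whom we take the term ``universal relation,'' obtained large families of them from cyclotomic factors of the necklace polynomials $M_m(x) = \frac1m \sum_{e \mid m} \mu(e) x^{m/e}$. We know of no earlier result bounding the set of all relations. Having them all allows one to compute ranks. Let $\tau(n)$ be the number of divisors of $n$.

\begin{cor}
\label{cor generic rank}
For the generic monic polynomial of degree $k \geq 3$, the differences of the roots of $f^n(x) - x$ generate a multiplicative group of rank
\[
    \binom{k^n}{2} - \tau(n)k^n + \binom{\tau(n)}{2} + \sum_{m \mid n}\Big(\tau(n/m) M_m(k) - \lfloor m/2 \rfloor\Big).
\]
\end{cor}

\subsection{Dynamical units in number fields}
\label{sec intro nf}
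Now let $K$ be a number field and fix a monic $f(x) \in K[x]$ of degree $k \geq 2$. Specialization can create new relations, and the Galois groups of the dynatomic polynomials $\Phi_{f,n}(x)$ are not known in general. Say that algebraic numbers $z_1, \ldots, z_N$ have \emph{independent differences} if they are distinct and the $\binom N2$ numbers $z_i - z_j$ with $i < j$ are multiplicatively independent modulo $K^\times$. Our second main result needs no further hypothesis on $f$.

\begin{thm}
\label{thm cycles}
There is $\delta > 0$, depending on $K$ and $f$, such that the following holds for all large $n$. Let $n_1, \ldots, n_r \geq n$ satisfy $n_1 + \cdots + n_r \leq k^{\delta n}$. For all but a proportion $k^{-n/5}$ of the tuples $(\alpha_1, \ldots, \alpha_r)$ with $\alpha_a$ of period $n_a$, the $n_1 + \cdots + n_r$ points in the orbits of the $\alpha_a$ have independent differences.
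\end{thm}

Suppose that $f$ has integral coefficients and that $\alpha$ has period $n \geq 2$. Narkiewicz proved that the numbers
\begin{equation}
\label{eqn nark}
    \frac{f^i(\alpha) - f^j(\alpha)}{f(\alpha) - \alpha}, \qquad \gcd(i - j, n) = 1,
\end{equation}
are units. Morton and Silverman \cite[Thm. 6.3]{MS} proved that the difference of two periodic points is a unit when neither period divides the other. The cases $r = 1$, $r = 2$, and $r = \lfloor k^{\delta n}/n \rfloor$ of Theorem \ref{thm cycles} give the following ranks at once.

\begin{cor}
\label{cor units}
Let $f$ be monic with coefficients in the ring of integers of $K$, and let $n$ be large.
\begin{enumerate}
    \item For all but $k^{4n/5}$ points $\alpha$ of period $n$, the units \eqref{eqn nark} generate a group of rank exactly $n\varphi(n)/2 - 1$. In particular, this holds for every $\alpha$ if $\Phi_{f,n}(x)$ is irreducible over $K$.
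    \item Let $n < m \leq k^{\delta n}/2$ and $n \nmid m$. For all but a proportion $k^{-n/5}$ of the pairs $(\alpha, \beta)$ of periods $n$ and $m$, the $mn$ units $f^i(\alpha) - f^j(\beta)$ are multiplicatively independent.
    \item As $\alpha$ ranges over all points of period $n$, the units \eqref{eqn nark} generate a group of rank at least $k^{\delta n}$.
\end{enumerate}
\end{cor}

\begin{example}
An exceptional set is necessary. If $f(x) = x^2$ and $\alpha$ is a primitive $3^j$th root of unity, then $\alpha$ has period $n = 2 \cdot 3^{j-1}$, and the whole unit group of $\QQ(\alpha)$ has rank $n/2 - 1$.
\end{example}

The same method gives a bound with no exceptions.

\begin{thm}
\label{thm sets}
There is $\delta > 0$, depending on $K$ and $f$, such that for all large $N$, every set of $N$ preperiodic points of $f$ contains $\lfloor N^\delta \rfloor$ points with independent differences.
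\end{thm}

For comparison, bounds for the unit equation \cite{BS} give only a lower bound of order $\log N$ for the rank of the differences. Multiplicative dependence along infinite orbits is studied in \cite{BOSS}.

\subsection{Methods}
A unit has no zeros, so its independence from other units must be detected at infinity. For the generic polynomial, a valuation at infinity assigns an itinerary to each preperiodic point. The Galois group is large enough that every consistent assignment occurs, and Theorem \ref{thm generic} becomes a problem about colorings of the preperiodic graph.

Over a number field we use the quantitative equidistribution theorem of Yap \cite{yap} in place of the Galois group. It lets us compute the Gram matrix of the functions $\log|z_i - z_j|$ on a Galois orbit. Relation \eqref{R1} turns these functions into martingale differences, as in Gordin's method \cite{gordin}, which makes the matrix nearly block diagonal. We then bound the blocks from below, uniformly in their size.

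\section{Preliminary results}

In Sections \ref{sec formal}--\ref{sec colorings}, $f$ is generic of degree $k \geq 3$. In Sections \ref{sec measure} and \ref{sec gram}, $f$ is defined over a number field.

\subsection{The space of relations}
\label{sec formal}
The polynomials $f^{m+n}(x) - f^m(x)$ are separable (see \cite[\S 2.4]{DFH}). Hence each point of $P$ has $k$ preimages, and there are $M_n(k) \geq 3$ cycles of period $n$. Distinct points with the same image are \emph{siblings}. Let $h(\alpha)$ be the least $m$ such that $f^m(\alpha)$ is periodic, and let $P_m := \{\alpha \in P : h(\alpha) \leq m\}$. Let $\Per_n$ be the set of points of period $n$, and let $\Fix_n := \bigcup_{d \mid n} \Per_d$. Put $L := \CC(a)(P)$.

Let $\M$ be the $\QQ$-vector space with basis the unordered pairs $[\alpha, \beta]$ of distinct points of $P$. A \emph{divisor} is a finite $\QQ$-linear combination of points, and we identify a finite set with the sum of its points. We extend $[\,\cdot\,,\cdot\,]$ bilinearly to divisors with disjoint supports. Let $\N$ be the kernel of
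\[
    \M \longrightarrow (L^\times/\CC^\times) \otimes \QQ, \qquad [\alpha, \beta] \longmapsto \alpha - \beta.
\]
Let $\R \subseteq \M$ be the span of the elements
\[
    [f(\alpha), \beta] - [\alpha, f^{-1}(\beta)], \qquad [\alpha, f^n(\alpha)] - [\alpha, \Fix_n], \qquad [\alpha - \alpha', \beta + \gamma + f(\gamma)]
\]
that correspond to \eqref{R1}, \eqref{R2}, and (if $k = 3$) \eqref{R3}. We write $\equiv$ for congruence modulo $\R$. Theorem \ref{thm generic} asserts that $\N = \R$.

\begin{lemma}
\label{lem easy inclusion}
We have $\R \subseteq \N$.
\end{lemma}

\begin{proof}
Only \eqref{R3} needs proof. Put $s = \beta + f(\beta)$, $s' = \gamma + f(\gamma)$, and $g(x) = (x - \gamma)(x - f(\gamma))$. There are $z, z'$ with
\[
    f(x) + x - s = (x - \beta)(x - f(\beta))(x - z), \qquad f(x) + x - s' = g(x)(x - z').
\]
Comparing coefficients of $x^2$ gives $s + z = s' + z'$. Since the two cycles differ, $z \neq z'$. Evaluating both equations at $z$ now gives $g(z) = -1$. By the first equation, $f(x) - \beta = (x - f(\beta))q(x)$ with $q(x) = (x - \beta)(x - z) - 1$. The monic quadratics $g$ and $q$ agree at $z$, so $g(x) - q(x) = \kappa(x - z)$ for some $\kappa$. As $q(\alpha) = 0$, we get $(\alpha - \beta)g(\alpha) = \kappa$, and likewise for $\alpha'$.
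\end{proof}

\subsection{Galois groups and collisions}
\label{sec galois}
We use two known facts about the family $f_c(x) = x^k + c$.

First, the Galois group of $\Phi_{f_c,n}(x)$ over $\CC(c)$ consists of all permutations of the roots that commute with $f_c$. This is due to Bousch \cite{bousch}, Lau and Schleicher \cite{LS}, and Morton \cite{morton}.

Second, periodic points collide at $c = c_0$ only if $f_{c_0}$ has a parabolic cycle. Since there is only one critical point, there is at most one such cycle, and it has a single cycle of attracting petals \cite[\S 10]{milnor}. Suppose it has period $m$ and multiplier of order $q \geq 1$. Its points then have multiplicity $q + 1$ as roots of $f_{c_0}^{jm}(x) - x$ if $q \mid j$, and are simple roots otherwise. So exactly two cycles of $f_c$ specialize to it, of periods $m$ and $mq$; compare \cite{MV}. Every pair $(m, q)$ occurs. For $q \geq 2$, take $c_0$ on the boundary of a hyperbolic component of period $m$. For $q = 1$, note that two $m$-cycles must collide somewhere, since monodromy over the $c$-line permutes them.

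Let $\Aut(P)$ and $\Aut(P_m)$ denote the groups of permutations that commute with $f$. For related computations see \cite{fakhruddin, gao}.

\begin{lemma}
\label{lem galois}
\mbox{}
\begin{enumerate}
    \item $\Gal(L/\CC(a)) = \Aut(P)$. In particular, $\Aut(P)$ preserves $\N$.
    \item Suppose that $\xi \in \N$ involves only points of $P_{m+1}$ and that $h(\beta) = m$. Then no pair of points of $f^{-1}(\beta)$ occurs in $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the second fact, the splitting fields of the $\Phi_{f_c,n}(x)$ have pairwise disjoint branch loci in the $c$-line. The line is simply connected, so these fields are linearly disjoint. By the first fact and specialization, the Galois group of $L$ maps onto $\Aut(P_0)$.

Assume inductively that it maps onto $\Aut(P_m)$, and fix $n$. There is an algebraic integer $c_0$ such that the critical value $c_0$ of $f_{c_0}$ has preperiod $m$ and eventual period $n$ \cite{HT}. We recall the standard transversality argument. The polynomials $p_j(c) := f_c^j(0)$ satisfy $p_j' \equiv 1 \bmod k$ for $j \geq 1$. If $m = 0$, then $c_0$ is therefore a simple root of $p_n$. If $m \geq 1$, exactly one factor of
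\[
    f_c^{m+n}(c) - f_c^m(c) = \prod_{\omega^k = 1}(p_{m+n} - \omega p_m)
\]
vanishes at $c_0$, and it has $\omega \neq 1$. Its derivative is congruent to $1 - \omega$ modulo $k$. All conjugates of $1 - \omega$ have absolute value at most $2 < k$, so the derivative is nonzero and the root is simple.

Let $A := \CC[[a_0 - c_0, a_1, \ldots, a_{k-1}]]$, and embed $L$ in an algebraic closure of its fraction field. The map $f_{c_0}$ has no parabolic cycle, and its only critical value is $c_0$. By Hensel's lemma, $P_m \subseteq A$, reduction is injective on $P_m$, and a unique $\beta \in P_m$ reduces to $c_0$. Moreover $P_{m+1} \setminus f^{-1}(\beta) \subseteq A$, and two points of $P_{m+1}$ have the same reduction only if both lie in $f^{-1}(\beta) = \{\alpha_1, \ldots, \alpha_k\}$.

Suppose $m \geq 1$. On the $c$-line, $c - \beta$ divides $f_c^{m+n}(c) - f_c^m(c)$, so it has a simple zero. Thus the nonleading coefficients of $f(x) - \beta$ form a regular system of parameters of $A$.

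Suppose $m = 0$, and let $\alpha_1 \in A$ be the periodic preimage of $\beta$. On the $c$-line, $\alpha_1 = f_c^n(\alpha_1) \equiv p_n \bmod \alpha_1^2$, so $\alpha_1$ has a simple zero. The coefficient of $x^j$ in $f(x + \alpha_1) - \beta$ is congruent to $a_j$ modulo $\alpha_1$ for $1 \leq j < k$. Thus these coefficients and $\alpha_1$ form a regular system of parameters.

In both cases $A[\alpha_1, \ldots, \alpha_k]$ is the power series ring in $\alpha_1, \ldots, \alpha_k$, and every permutation of the nonperiodic $\alpha_i$ is induced by an automorphism over $A$. Such an automorphism fixes the rest of $P_{m+1}$. Also $\alpha_i - \alpha_j$ is a prime that divides no other difference of points of $P_{m+1}$.

By induction, every point of preperiod $m$ and eventual period $n$ is conjugate to $\beta$. This proves (2). As $n$ and $\beta$ vary, the permutations just found topologically generate the kernel of $\Aut(P_{m+1}) \to \Aut(P_m)$. This completes the induction and proves (1).
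\end{proof}

\begin{lemma}
\label{lem collision}
Let $C \neq C'$ be cycles such that the period of $C$ divides that of $C'$. There is a valuation $v$ on $L$, trivial on $\CC$, with the following properties. For distinct periodic points $\alpha, \gamma$ we have $v(\alpha - \gamma) \geq 0$, with equality unless both lie in $C \cup C'$ and at least one lies in $C'$. The inequality is strict for some $\alpha \in C$ and $\gamma \in C'$.
\end{lemma}

\begin{proof}
Take a real valuation centered at a polynomial $f_{c_0}$ where cycles of these two periods collide. By Lemma \ref{lem galois}, after conjugation the colliding cycles are $C$ and $C'$.
\end{proof}

\subsection{Colorings}
\label{sec colorings}

\begin{defn}
Let $S \subseteq P$ be finite with $f(S) \subseteq S$. A \emph{coloring} of $S$ is a map $S \to \{0, \ldots, k-1\}$. The \emph{itinerary} of $\alpha$ is the sequence of colors of $\alpha, f(\alpha), f^2(\alpha), \ldots$. A coloring is \emph{admissible} if distinct points have distinct itineraries.
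\end{defn}

Equivalently, siblings have different colors, and the words read around the cycles are primitive and pairwise distinct up to rotation. We write, for example, $10^{n-1}$ for the word with one $1$ followed by $n - 1$ zeros.

Given an admissible coloring, suppose that the itineraries of $\alpha$ and $\gamma$ begin with $ui$ and $uj$, where $u$ is a word and $i \neq j$ are colors. Define linear functionals by
\[
    \ell[\alpha, \gamma] := \text{length of } u, \qquad
    \nu[\alpha, \gamma] := \mathbf{1}_{\{i,j\} = \{1,2\}} - \#\{\text{letters of $u$ equal to $1$ or $2$}\}.
\]
Note that $\ell[\alpha, \gamma] > 0$ exactly when $\alpha$ and $\gamma$ have the same color.

\begin{lemma}
\label{lem coloring}
Suppose that $\xi \in \N$ involves only points of an admissibly colored set $S$. Then $\nu(\xi) = 0$. If the coefficients of $\xi$ have sum zero, then also $\ell(\xi) = 0$.
\end{lemma}

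\begin{proof}
Give $\CC((t))$ a $t$-adic absolute value and put $\rho = |t|^{-1}$. Choose algebraically independent $r_0, \ldots, r_{k-1} \in \CC((t))$ with $|r_i| \leq \rho^2$, in one of two ways: either all $|r_i - r_j|$ equal $\rho^2$, or this holds except that $|r_1 - r_2| = \rho$. Setting $f(x) = \prod_i (x - r_i)$ embeds $L$ in an algebraic closure of $\CC((t))$.

Points outside the disk $B = \{|x| \leq \rho^2\}$ escape to infinity. Since $|f'(r_i)| \geq \rho^3$, the set $f^{-1}(B)$ is a disjoint union of $k$ disks $B_i \ni r_i$ of radius at most $\rho^{-1}$, and $f$ maps $B_i$ onto $B$, multiplying distances by $|f'(r_i)|$. Give the points of $B_i$ the color $i$. Itineraries then identify $P$ with the set of eventually periodic sequences. In the notation above,
\[
    |\alpha - \gamma| = |r_i - r_j| \prod_{l \in u} |f'(r_l)|^{-1}.
\]
Hence $\log_\rho|\alpha - \gamma|$ equals $2 - 2(k-1)\ell[\alpha,\gamma]$ for the first choice of the $r_i$, and equals this number minus $\nu[\alpha, \gamma]$ for the second.

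Any injection $S \to P$ that commutes with $f$ extends to an element of $\Aut(P)$: match the remaining cycles, and then match preimages one level at a time. By Lemma \ref{lem galois} we may therefore choose both embeddings of $L$ to induce the given coloring of $S$. Both absolute values are trivial on $\CC^\times$, and the lemma follows.
\end{proof}

\subsection{The equilibrium measure}
\label{sec measure}
Now let $K \subset \CC$ be a number field and let $f(x) \in K[x]$ be monic of degree $k \geq 2$. In this setting $C$ and $c$ denote positive constants that depend only on $K$ and $f$ and may change from line to line.

A \emph{test function} is a smooth real function $\phi$ on $\PP^1(\CC)^r$ with $r \leq 4$, and $\|\phi\|$ is $1$ plus its $C^3$ norm. Substituting iterates $f^j$ with $j \leq t$ for the variables multiplies this norm by at most $Ce^{Ct}$.

Let $J$ be the Julia set and $\mu_f$ the equilibrium measure, whose support is $J$. We use the following standard facts \cite[\S 1]{DS}.
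\begin{enumerate}
    \item[(a)] The measure $\mu_f$ is invariant under $f$ and under the operator $\mathcal{L}\phi(y) = k^{-1}\sum_{f(x) = y}\phi(x)$.
    \item[(b)] The potential $\int \log|x - y|\,d\mu_f(y)$ is the Green function $g_f(x)$. It is H\"older continuous and vanishes on $J$. In particular, a disk of radius $\eps$ has measure at most $C\eps^c$.
    \item[(c)] For $\phi$ in one variable, $\|\mathcal{L}^t\phi - \int\phi\,d\mu_f\|_{L^1(\mu_f)} \leq Ce^{-ct}\|\phi\|$.
\end{enumerate}
There are finitely many nonrepelling cycles, and their points have bounded multiplicity as roots of $f^n(x) - x$. So for large $n$ there are at least $k^n/2$ points of period $n$, all repelling.

For a tuple $z$ of algebraic numbers, let $\langle\phi\rangle_z$ be the average of $\phi$ over the $\Gal(\overline K/K)$-orbit of $z$. The following is \cite[Thm. 1.2]{yap}, applied to points of canonical height zero for the endomorphism $f \times \cdots \times f$ of $(\PP^1)^r$.

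\begin{thm}[Yap]
\label{thm yap}
For every test function $\phi$ in $r$ variables and every $0 < \eta < 1$, there is a nonzero polynomial $Z$ in $r$ variables, of degree at most $C\eta^{-C}$, such that
\[
    \Big|\langle\phi\rangle_z - \int\phi\,d\mu_f^{\otimes r}\Big| \leq C\eta\|\phi\|
\]
for every $r$-tuple $z$ of preperiodic points with $Z(z) \neq 0$.
\end{thm}

\begin{lemma}
\label{lem mixing}
Let $\phi$ be a test function in $r + 1$ variables and let $Y : J \to J^r$ be a Borel map. Then
\[
    \Big|\int \phi(x, Y(f^t(x)))\,d\mu_f(x) - \iint \phi(x, Y(y))\,d\mu_f(x)\,d\mu_f(y)\Big| \leq Ce^{-ct}\|\phi\|.
\]
\end{lemma}

\begin{proof}
At a cost of $C\eta\|\phi\|$ we may assume that $Y$ takes at most $C\eta^{-6}$ values. Applying (a) and (c) to each value bounds the difference by $C(\eta + \eta^{-6}e^{-ct})\|\phi\|$. Take $\eta = e^{-ct/7}$.
\end{proof}

Put $F(x, y) := \log|x - y|$, and let $D$ be a closed disk containing the filled Julia set. For $0 < \eps < 1$, cutoff functions provide test functions $F^\eps$ and $b^\eps$ of norm at most $C\eps^{-4}$ with these properties on $D \times D$:
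\begin{itemize}
    \item $F^\eps = F$ where $|x - y| \geq \eps$, and $|F^\eps| \leq \min(|F|, C\log(2/\eps))$ everywhere;
    \item $\mathbf{1}_{|x - y| \leq \eps} \leq b^\eps \leq \mathbf{1}_{|x - y| \leq 2\eps}$.
\end{itemize}

\begin{lemma}
\label{lem returns}
For all $s \geq 1$ and $0 < \eps < 1$, we have $\mu_f\{x : |f^s(x) - x| \leq \eps\} \leq C\eps^c$.
\end{lemma}

\begin{proof}
Lemma \ref{lem mixing} for $b^\eps$, with (b), bounds the measure by $C(\eps^c + \eps^{-4}e^{-cs})$. For a suitable $c_1 > 0$ this proves the lemma when $\eps \geq e^{-c_1 s}$, and it gives
\begin{equation}
\label{eqn returns}
    \mu_f\{x : |f^t(x) - x| \leq e^{-c_1 t}\} \leq Ce^{-c_2 t} \qquad (t \geq 1).
\end{equation}
Let $\Lambda \geq 2$ be a Lipschitz constant for $f$ on $D$, and put $c_3 = c_1 + \log\Lambda$. If $e^{-c_3 s} \leq \eps \leq e^{-c_1 s}$, apply \eqref{eqn returns} with $t = s$.

If $\eps < e^{-c_3 s}$, let $t$ be the largest multiple of $s$ with $\eps \leq e^{-c_3 t}$. For $x \in J$, the inequality $|f^s(x) - x| \leq \eps$ implies $|f^t(x) - x| \leq \Lambda^t\eps \leq e^{-c_1 t}$. Since $\eps > e^{-2c_3 t}$, the bound \eqref{eqn returns} again suffices.
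\end{proof}

Put $F_s(x) := F(x, f^s(x))$. Lemma \ref{lem returns} gives, uniformly in $s$,
\begin{equation}
\label{eqn moments}
    \int e^{c|F_s|}\,d\mu_f \leq C, \qquad \int |F_s(x) - F^\eps(x, f^s(x))|^2\,d\mu_f(x) \leq C\eps^c.
\end{equation}
By (b), the same bounds hold for $F$ and $F - F^\eps$ with respect to $\mu_f^{\otimes 2}$.

\subsection{A uniformly positive Gram matrix}
\label{sec gram}
Define
\[
    G(x, y) := F(x, y) - \tfrac1k F(f(x), f(y)), \qquad G_s(x) := G(x, f^s(x)),
\]
and define $G^\eps$ from $F^\eps$ in the same way. The factorization in \eqref{R1} gives
\begin{equation}
\label{eqn martingale}
    \sum_{f(x) = z} G(x, y) = 0 \qquad \text{if } f(y) \neq z.
\end{equation}
By (a), $G(x, y)$ is therefore orthogonal, as a function of $x$, to every function of $f(x)$. This remains true if $y$ is itself a function of $f(x)$ with $f(y) \neq f(x)$ almost everywhere. Put
\[
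    \sigma^2 := \iint G^2\,d\mu_f^{\otimes 2}, \qquad \Gamma_{st} := \int G_s G_t\,d\mu_f \quad (s, t \geq 1).
\]
Since $F$ and $F \circ (f \times f)$ have the same nonzero $L^2$ norm, $\sigma^2 > 0$.

\begin{prop}
\label{prop gram}
We have $|\Gamma_{st} - \sigma^2\delta_{st}| \leq Ce^{-c\max(s,t)}$. Moreover, $\Gamma \geq \lambda I$ on $\ell^2$ for some $\lambda > 0$.
\end{prop}

\begin{proof}
By \eqref{eqn moments}, we may replace $G$ by $G^\eps$, apply Lemma \ref{lem mixing}, and restore $G$, at an extra cost of $C\eps^c$. Choosing $\eps$ suitably, we obtain $\Gamma_{tt} = \sigma^2 + O(e^{-ct})$. For $s < t$, applying the lemma at time $s$ or at time $t$ gives
\begin{align*}
    \Gamma_{st} &= \iint G(x, y)\,G(x, f^{t-s}(y))\,d\mu_f^{\otimes 2} + O(\eps^c + \eps^{-8}e^{-cs}),\\
    \Gamma_{st} &= \iint G_s(x)\,G(x, y)\,d\mu_f^{\otimes 2} + O(\eps^c + \eps^{-8}e^{Cs - ct}).
\end{align*}
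Both integrals vanish by \eqref{eqn martingale} in the variable $y$. We use the second estimate if $Cs \leq ct/2$ and the first otherwise. This proves the first claim.

Thus $\Gamma$ is positive semidefinite and $\Gamma - \sigma^2 I$ is compact, so it suffices to show that $\Gamma$ is injective. Suppose that $\Gamma u = 0$ for a real sequence $u \in \ell^2$. By the first claim, $u_s$ decays exponentially. The function $H := \sum u_s F_s \in L^2(\mu_f)$ satisfies $H - \frac1k H \circ f = \sum u_s G_s = 0$. Taking norms gives $H = 0$.

Let $\gamma$ be a repelling point of period $p$, and let $A_\eta$ denote the $\mu_f$-average over the disk of radius $\eta$ about $\gamma$. The local inverse of $f^p$ at $\gamma$ is a contraction that divides measure by $k^p$. So for small $\eta$, this disk has measure at least a fixed power of $\eta$. Jensen's inequality and \eqref{eqn moments} give $A_\eta|F_s| = O_\gamma(\log(1/\eta))$, uniformly in $s$. For each fixed $s$, the function $F_s - \mathbf{1}_{p \mid s}\log|x - \gamma|$ is bounded near $\gamma$. Divide the equation $A_\eta H = 0$ by $A_\eta\log|x - \gamma|$, which is at most $\log\eta$, and let $\eta \to 0$. Dominated convergence gives
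\begin{equation}
\label{eqn multiples}
    \sum_{j \geq 1} u_{jp} = 0.
\end{equation}
This holds for all large $p$, so M\"obius inversion shows that $u_p = 0$ for all large $p$. If $f$ is conjugate to $x^k$, then \eqref{eqn multiples} holds for every $p$ and $u = 0$. Assume from now on that it is not.

We now have $H = \sum_\gamma E(\gamma)\log|x - \gamma|$, where $E = \sum_s u_s\,\mathrm{div}(f^s(x) - x)$ is a finite real divisor on $\CC$ supported on periodic points. Since $H$ vanishes almost everywhere, $E$ avoids $J$ and $H = 0$ on $J$. By the maximum principle, $H = (\deg E)\,g_f$ on the basin of infinity. Hence $H \circ f = kH$ there, and so $f^*E = kE$. The support of $E$ is thus a finite totally invariant subset of $\CC$. As $f$ is not conjugate to $x^k$, we get $E = 0$.

Finally, the divisors of the polynomials $f^s(x) - x$ are linearly independent. Indeed, by Baker's theorem \cite{baker}, $f$ has a point of every period, except that conjugates of $x^2 - x$ have no point of period $2$. For $x^2 - x$ the first two divisors are $(0) + (2)$ and $3(0) + (2)$, which are independent. Therefore $u = 0$.
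\end{proof}

\section{Results}
\label{sec results}

We first prove Theorem \ref{thm generic}, so $f$ is again generic of degree $k \geq 3$. By Lemma \ref{lem easy inclusion}, we must show that $\N \subseteq \R$. Proposition \ref{prop to periodic} reduces this to relations among periodic points, and Proposition \ref{prop periodic} treats those. Both $\N$ and $\R$ are stable under $\Aut(P)$.

\subsection{Strictly preperiodic points}
Let $W_\beta$ be the space of degree zero divisors supported on $f^{-1}(\beta)$, and put
\[
    w_\gamma := \gamma - \tfrac1k f^{-1}(f(\gamma)) \in W_{f(\gamma)}.
\]
For $y \in W_\beta$ with $\beta \neq f(\gamma)$, and for $f(\alpha) \neq f(\gamma)$, relation \eqref{R1} gives
\begin{equation}
\label{eqn w}
    [y, w_\gamma] \equiv [y, \gamma], \qquad [w_\alpha, w_\gamma] \equiv [\alpha, \gamma] - \tfrac1k[f(\alpha), f(\gamma)].
\end{equation}

\begin{lemma}
\label{lem one variable}
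Let $\alpha \neq \alpha'$ be nonperiodic preimages of $\beta$, and let $y \in \bigoplus_{\beta' \neq \beta} W_{\beta'}$. If $[\alpha - \alpha', y] \in \N$, then $[\alpha - \alpha', y] \in \R$.
\end{lemma}

\begin{proof}
Let $O = \{\beta, f(\beta), f^2(\beta), \ldots\}$, let $p$ be the period of the cycle in $O$, and put $X = O \cup P_0$.

\emph{Step 1: reduction to $X$.} We claim that $y(\gamma) = y(\gamma')$ for all siblings $\gamma, \gamma' \notin X$. Otherwise choose a counterexample with $h(\gamma)$ maximal. On each fiber lying strictly above $\gamma$ or $\gamma'$, the divisor $y$ is constant and has degree zero, so it vanishes. An automorphism that exchanges the backward orbits of $\gamma$ and $\gamma'$, and moves nothing else, fixes $\alpha$ and $\alpha'$. Applying it and subtracting gives $[\alpha - \alpha', \gamma - \gamma'] \in \N$.

Choose an admissible coloring of a set containing both fibers. Permuting the colors of the nonperiodic points in a fiber preserves admissibility. Each fiber contains at most one periodic point and $k \geq 3$, so we can give $\alpha$ and $\gamma$ the same color. Then
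\[
    \ell[\alpha - \alpha', \gamma - \gamma'] = \ell[\alpha, \gamma] + \ell[\alpha', \gamma'] > 0,
\]
contrary to Lemma \ref{lem coloring}. This proves the claim.

It follows that $y$ is a combination of the $w_\gamma$ with $\gamma \in X \setminus f^{-1}(\beta)$. By \eqref{eqn w}, we may replace $y$ by a divisor supported on $X \setminus f^{-1}(\beta)$. In the rest of the proof, $\alpha$ has color $1$ and $\alpha'$ has color $2$.

\emph{Step 2: reduction to $O$.} We show that $y$ may be assumed constant on each set $\Per_n \setminus O$. Let $C$ be an $n$-cycle outside $O$, or let $C, C'$ be two such cycles. Color $C$ by $10^{n-1}$, with the $1$ at any chosen point, and color $C'$ by $20^{n-1}$.

To extend this admissibly to $O \cup \{\alpha, \alpha'\}$, we need a different primitive word for the cycle in $O$. If $\beta$ is periodic, the word must contain a color other than $1$ and $2$, for the periodic sibling of $\alpha$. If $p = 1$, use $0$. If $p \geq 3$, or if $p = 2$ and $\beta$ is not periodic, use $120^{p-2}$. If $\beta$ has period $2$, use $20$ unless $C'$ already has this word, and in that case use $30$ if $k \geq 4$. The only case left is that $k = 3$, $\beta$ has period $2$, and $C, C'$ are the other two $2$-cycles.

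Let $g \in \Aut(P)$ rotate $C$ and fix the other components of the graph of $f$. Then $y - gy$ is supported on $C$ and $[\alpha - \alpha', y - gy] \in \N$. The value of $\ell$ on this element is a positive multiple of the coefficient in $y - gy$ of the point colored $1$. Hence $y = gy$, so $y$ is constant on $C$.

If the constants on $C$ and $C'$ differ, then exchanging the two cycles shows that $[\alpha - \alpha', C - C'] \in \N$. But $\ell$ is positive on this element, so the constants agree, except possibly in the case left aside. In that case $[\alpha - \alpha', C - C'] \in \R$ by \eqref{R3}, and we subtract a multiple of it to make them agree.

By \eqref{R2} for $\alpha$ and $\alpha'$,
\[
    [\alpha - \alpha', \Fix_n - f^{n-1}(\beta)] \in \R.
\]
The divisor $\Fix_n - f^{n-1}(\beta)$ avoids $f^{-1}(\beta)$. Subtracting multiples of these divisors for decreasing $n$, we may assume that $y$ is supported on $O \setminus f^{-1}(\beta)$.

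\emph{Step 3: now $y = 0$.} Let $\gamma \in O \setminus f^{-1}(\beta)$. If $\beta$ is periodic, give $\gamma$ the color $1$ and the rest of $O$ the color $0$. This is admissible, and Lemma \ref{lem coloring} gives $y(\gamma)\ell[\alpha, \gamma] = 0$. So $y(\gamma) = 0$.

If $\beta$ is not periodic, let $\eta$ be the periodic point of $O$ that has a sibling in $O$. Coloring $\eta$ by $1$ and the rest of $O$ by $0$ shows that $y(\eta) = 0$. For $\gamma \neq \eta$, change the color of $\gamma$ to $2$. The coloring is still admissible, and it gives $y(\gamma)\ell[\alpha', \gamma] = 0$. So again $y(\gamma) = 0$.
\end{proof}

\begin{prop}
\label{prop to periodic}
Every element of $\N$ is congruent modulo $\R$ to one that involves only periodic points.
\end{prop}

\begin{proof}
Call an element of $\M$ \emph{reduced} if it lies in the span of the pairs of siblings and the spaces $[W_\beta, W_{\beta'}]$ with $\beta \neq \beta'$. Apply the second congruence in \eqref{eqn w} repeatedly to a pair $[\alpha, \gamma]$. We reach either a pair of siblings or a pair $\pi$ of periodic points. In the second case $\pi$ recurs after some $j \geq 1$ further steps, so $(1 - k^{-j})\pi$ is congruent to a reduced element. Hence every element of $\M$ is congruent to a reduced one.

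Let $\xi \in \N$ be reduced and involve only points of $P_{m+1}$. Let $h(\beta) = m$. By Lemma \ref{lem galois}(2), no pair of points of $f^{-1}(\beta)$ occurs in $\xi$. So if $g \in \Aut(P_{m+1})$ transposes two nonperiodic preimages $\alpha, \alpha'$ of $\beta$, then $\xi - g\xi = [\alpha - \alpha', y]$ with $y$ as in Lemma \ref{lem one variable}. Thus $\xi \equiv g\xi$.

We may therefore average $\xi$ over all permutations of the nonperiodic preimages of $\beta$, for every $\beta$ with $h(\beta) = m$. If $m \geq 1$, then $W_\beta$ has no invariants, so the average is reduced and involves only $P_m$. We then repeat the argument. If $m = 0$, the invariants of $W_\beta$ are the multiples of $w_\alpha$, where $\alpha$ is the periodic preimage of $\beta$. The average is then a combination of elements $[w_\alpha, w_\gamma]$ with $\alpha, \gamma$ periodic, and \eqref{eqn w} finishes the proof.
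\end{proof}

\subsection{Periodic points}
Let $C_\alpha$ be the cycle of a periodic point $\alpha$. Let $\U \subseteq \M$ be the span of the pairs lying within a single cycle and the elements $[\alpha, \Per_n \setminus C_\alpha]$. Let $\rho_C \in \Aut(P_0)$ act as $f$ on the cycle $C$ and trivially elsewhere. For cycles $C \neq D$ of the same period, let $\tau_{CD} \in \Aut(P_0)$ be an involution that exchanges them and moves nothing else.

\begin{lemma}
\label{lem one point}
If $\xi \in \N$ involves only periodic points, then $\xi \in \U$.
\end{lemma}

\begin{proof}
Let $e(\alpha, \gamma)$ be the coefficient of $[\alpha, \gamma]$ in $\xi$. Below, $C, D$ denote cycles of period $m$ and $C', D'$ denote cycles of period $n$. The cycles used in any one step are distinct.

Suppose $m, n \geq 2$. The element $(1 - \rho_C)(1 - \rho_{C'})\xi \in \N$ is supported on $C \times C'$. Color $C$ by $10^{m-1}$ and $C'$ by $12^{n-1}$. Then $\ell$ is nonzero on exactly one pair in $C \times C'$, and we may choose that pair freely. So the element is zero; this is trivially true if $m = 1$ or $n = 1$. Therefore
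\[
    e(\alpha, \gamma) = u_{C'}(\alpha) + u_C(\gamma) + b(C, C') \qquad (\alpha \in C,\ \gamma \in C'),
\]
where $u_{C'}$ has sum zero on $C$ and $u_C$ has sum zero on $C'$.

Next let $m \geq 2$. We have $(1 - \rho_C)(1 - \tau_{C'D'})\xi = [y, C' - D']$, where $y = (1 - \rho_C)(u_{C'} - u_{D'})$ is a degree zero divisor on $C$. Color $C$ by $10^{m-1}$, with the $1$ at a chosen point $\alpha$. If $n \geq 2$, color $C'$ by $12^{n-1}$ and $D'$ by $02^{n-1}$; then
\[
    \ell[y, C' - D'] = y(\alpha) - \sum_{\gamma \neq \alpha} y(\gamma) = 2y(\alpha).
\]
If $n = 1$, color $C'$ by $1$ and $D'$ by $2$; then the value is $y(\alpha)$. Hence $y = 0$, and so $u_{C'} = u_{D'}$ on $C$. It follows that the terms $u$ contribute an element of $\U$.

Finally, average $\xi$ over the rotations of all cycles and apply $(1 - \tau_{CD})(1 - \tau_{C'D'})$. This gives
\[
    \big(b(C, C') - b(D, C') - b(C, D') + b(D, D')\big)\,[C - D, C' - D'] \in \N.
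\]
We claim that $[C - D, C' - D'] \notin \N$. If $m = n$, use the valuation of Lemma \ref{lem collision} for $C, C'$. If $m \neq n$, color $C, D, C', D'$ by $10^{m-1}$, $20^{m-1}$, $10^{n-1}$, $20^{n-1}$. Comparing terms shows that $\ell[C, C'] > \ell[C, D']$ and $\ell[D, D'] > \ell[D, C']$, which proves the claim. So the coefficient in parentheses is zero.

It follows that $b(C, C') = b_n(C) + b_m(C')$ for some functions $b_n$. For $m \neq n$ this is immediate. For $m = n$, take $b_n(C) = \frac12(b(C, D) + b(C, D') - b(D, D'))$, which is independent of the choice of $D, D'$. Thus the terms $b$ also contribute an element of $\U$.
\end{proof}

Let $\alpha \in \Fix_n$. Since $f$ permutes $\Fix_n$, relations \eqref{R1} and \eqref{R2} give
\[
    [f(\alpha), \Fix_n - f(\alpha)] \equiv \sum_{f(\alpha') = f(\alpha)} [\alpha', \Fix_n - \alpha] \equiv [\alpha, \Fix_n - \alpha].
\]
Here the terms with $\alpha' \neq \alpha$ lie in $\R$ because $f^n(\alpha') = \alpha$. So for a cycle $C$ of period $m$ and $j \geq 1$, the elements $[\alpha, \Fix_{jm} - \alpha]$ with $\alpha \in C$ are all congruent to their average, which we call $E(C, j)$.

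\begin{lemma}
\label{lem two cycles}
Let $C \neq D$ be cycles of period $m$. The pairs within $C$, the pairs within $D$, and the elements $E(C, j)$ and $E(D, j)$ for $j \geq 1$ are linearly independent modulo $\N$.
\end{lemma}

\begin{proof}
Take a combination that lies in $\N$. Suppose that some $E(C, j)$ occurs, and take $j$ maximal. Choose a cycle $C' \neq C, D$ of period $jm$. The valuation of Lemma \ref{lem collision} for $C, C'$ is positive on $E(C, j)$ and zero on every other term, a contradiction. The same argument applies to $D$, so only pairs occur.

Suppose that a pair $[\alpha, f^d(\alpha)]$ in $C$ occurs, with $1 \leq d \leq m/2$ minimal. Color $D$ by $10^{m-1}$, so that $\nu$ vanishes on all pairs in $D$. Give $\alpha$ the color $1$ and $f^d(\alpha)$ the color $2$. If $d \geq 2$, also give $f^{d-1}(\alpha)$ the color $2$. Give the rest of $C$ the color $0$. This coloring is admissible.

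If $\nu$ is nonzero on a pair in $C$, then some forward image of the pair consists of two points with nonzero colors, and every earlier image consists of two points of equal color. By minimality of $d$, for a pair in our combination this image must be $[\alpha, f^d(\alpha)]$. The predecessors of $\alpha$ and $f^d(\alpha)$ in $C$ have different colors, so the pair is $[\alpha, f^d(\alpha)]$ itself. There $\nu = 1$, contrary to Lemma \ref{lem coloring}. By symmetry, no pair in $D$ occurs either.
\end{proof}

\begin{prop}
\label{prop periodic}
If $\xi \in \N$ involves only periodic points, then $\xi \in \R$.
\end{prop}

\begin{proof}
By Lemma \ref{lem one point}, $\xi \in \U$. The space $\U$ is spanned by the pairs within cycles and the elements $[\alpha, \Fix_n \setminus \{\alpha\}]$. Such an element is congruent to $[\alpha, f^n(\alpha)]$ if $\alpha \notin \Fix_n$, and to some $E(C_\alpha, j)$ otherwise. So $\xi$ is congruent to a combination of pairs within cycles and elements $E(C, j)$.

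Apply $1 - \rho_C$ or $1 - \tau_{CD}$ to this combination. Lemma \ref{lem two cycles} shows that its coefficients are invariant under all $\rho_C$ and $\tau_{CD}$. We may therefore assume that $\xi$ is invariant under $\Aut(P_0)$.

For $m \leq n$, let $R(m, n)$ be the sum of all pairs of points lying in different cycles, of periods $m$ and $n$. The invariant elements are spanned by the $R(m, n)$ and the elements
\begin{equation}
\label{eqn T}
    T(m, d) := \sum_{\alpha \in \Per_m} [\alpha, f^d(\alpha)] \equiv [\Per_m, \Fix_d] \qquad (m \nmid d).
\end{equation}
So $\xi$ is congruent to a combination of the $R(m, n)$.

We claim that $R(m, n) \in \R$ if $m < n$ and $m \nmid n$, and we argue by induction on $n$. Let $d \mid n$, and let $0 < d' < m$ be its remainder modulo $m$. Since $T(m, d) = T(m, d')$, the congruence \eqref{eqn T} and the induction hypothesis give
\[
    [\Per_m, \Fix_d] \equiv \sum_{e \mid d'} R(e, m) \equiv \sum_{e \mid \gcd(d, m)} R(e, m).
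\]
By M\"obius inversion,
\[
    R(m, n) = \sum_{d \mid n}\mu(n/d)[\Per_m, \Fix_d] \equiv \sum_{e \mid \gcd(m, n)} R(e, m)\sum_{e \mid d \mid n}\mu(n/d) = 0,
\]
because each $e$ is less than $n$. This proves the claim.

The remaining elements $R(m, n)$, with $m \mid n$, are independent modulo $\N$. Indeed, the valuation of Lemma \ref{lem collision} for cycles of periods $m$ and $n$ is positive on $R(m, n)$ and zero on all the others. Hence $\xi \in \R$.
\end{proof}

Propositions \ref{prop to periodic} and \ref{prop periodic} prove Theorem \ref{thm generic}.

\begin{proof}[Proof of Corollary \ref{cor generic rank}]
By Theorem \ref{thm generic}, the constants in the group are roots of unity, so we may compute the rank modulo $\CC^\times$. Let $\U_n$ be the part of $\U$ supported on $\Fix_n$. By Lemma \ref{lem one point}, it contains all relations among these points. Let $s$ be the number of pairs in $\Fix_n$ that lie within a cycle.

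The part of $\U_n$ joining periods $m \neq m'$ has dimension $|\Per_m| + |\Per_{m'}| - 1$. The part joining different cycles of period $m$ has dimension $|\Per_m|$, since there are at least three such cycles. Thus
\[
    \dim\U_n = s + \tau(n)k^n - \binom{\tau(n)}{2}.
\]

Modulo $\N$, the space $\U_n$ is a quotient of the vector space $V$ with basis those $s$ pairs and the symbols $E(C, j)$, where $C$ has period $m$ and $jm \mid n$. Its dimension is $s + \sum_{m \mid n}\tau(n/m)M_m(k)$. By Lemma \ref{lem two cycles}, the kernel lies in the invariants of $V$, which have dimension $\sum_{m \mid n}(\lfloor m/2\rfloor + \tau(n/m))$. By the last proof, the invariants of the quotient have as a basis the $R(m, m')$ with $m \mid m' \mid n$. So the kernel has dimension $\sum_{m \mid n}\lfloor m/2\rfloor$. The rank is therefore
\[
    \binom{k^n}{2} - \dim\U_n + \dim V - \sum_{m \mid n}\lfloor m/2\rfloor. \qedhere
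\]
\end{proof}

\subsection{Dynamical units in number fields}
We return to the setting of Sections \ref{sec measure} and \ref{sec gram}. Fix periods $n_1, \ldots, n_r \geq n$, with $n$ large, and let $I$ be the disjoint union of the cycles $\ZZ/n_a\ZZ$. A tuple $(\alpha_1, \ldots, \alpha_r)$ determines points $z_i$ for $i \in I$, where $z_{(a,j)} := f^j(\alpha_a)$.

Let $Q \subseteq I$ have at most four elements. In each cycle that meets $Q$, choose a longest gap between consecutive elements of $Q$; it has length at least $n_a/4$. Call the element just after this gap the \emph{origin}. Each $i \in Q$ in that cycle then follows the origin at a \emph{time} $t_i \in [0, 3n_a/4]$. Let $\mu_Q$ be the distribution of the tuple $(f^{t_i}(x_a))_{i \in Q}$, where $a$ is the cycle containing $i$ and the $x_a$ are independent with distribution $\mu_f$. For a test function $\phi$ in the variables $Q$, write $\langle\phi\rangle$ for its average over the Galois orbit of $(z_i)_{i \in Q}$.

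\begin{prop}
\label{prop four points}
There is a constant $C_1$ such that, if $T$ is large and $\|\phi\| \leq e^T$, then
\[
    \Big|\langle\phi\rangle - \int\phi\,d\mu_Q\Big| \leq e^{-T}
\]
for all but a proportion $e^{C_1 T}k^{-n/4}$ of the tuples $(\alpha_1, \ldots, \alpha_r)$.
\end{prop}

\begin{proof}
Let $B$ be a large constant, to be chosen. There are at most three differences between consecutive times in the same cycle. So for some $S \in \{T, BT, B^2T, B^3T\}$, none of them lies in $(S, BS]$. Split $Q$ into blocks by joining consecutive times in a cycle that differ by at most $S$. Each coordinate is an iterate, of order at most $3S$, of the first coordinate in its block. Thus $\phi$ becomes a test function $\psi$ of the first coordinates of the blocks, with $\|\psi\| \leq e^{CS}$. Here and below, $C$ is independent of $B$.

Blocks in the same cycle are more than $BS$ apart. At most three applications of Lemma \ref{lem mixing} show that $\int\phi\,d\mu_Q$ is within $e^{CS - cBS}$ of the integral of $\psi$ against the product measure. By Theorem \ref{thm yap}, the latter integral is within $e^{-T}/2$ of $\langle\phi\rangle$, unless the first coordinates of the blocks are a zero of a certain nonzero polynomial $Z$ of degree at most $e^{CS}$. Choose $B$ so that $e^{CS - cBS} \leq e^{-T}/2$ and $\deg Z < k^{BS}$.

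Substitute the polynomials $f^{t_i}(x_a)$ for the variables of $Z$. A monomial with exponents $e_i$ becomes a product of polynomials, one in each $x_a$, of degree $\sum e_ik^{t_i}$, where the sum is over the blocks in cycle $a$. Since $e_i < k^{BS}$ and the times are more than $BS$ apart, distinct monomials give distinct multidegrees. The result is therefore a nonzero polynomial, of degree at most $e^{CS}k^{3n_a/4}$ in $x_a$.

The point at the origin of cycle $a$ ranges over at least $k^{n_a}/2$ values. So this polynomial vanishes for a proportion at most $8e^{CS}k^{-n/4}$ of the tuples. Since $S \leq B^3T$, the proposition follows.
\end{proof}

For a pair $\pi = \{i, j\} \subseteq I$, let $F_\pi$, $G_\pi$, $G^\eps_\pi$, and $b^\eps_\pi$ denote the corresponding functions of the coordinates $i$ and $j$.

We define a matrix $\Theta$ indexed by the pairs. Write each pair within a cycle as $\{i, i + s\}$ with $1 \leq s \leq n_a/2$, making a choice if $s = n_a/2$. If $\pi = \{i, i + s\}$ and $\pi' = \{i, i + s'\}$ have the same initial point, put $\Theta_{\pi\pi'} = \Gamma_{ss'}$. If $\pi$ joins two cycles, put $\Theta_{\pi\pi} = \sigma^2$. All other entries are zero. Thus $\Theta$ is block diagonal, and $\Theta \geq \min(\lambda, \sigma^2)I$ by Proposition \ref{prop gram}.

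\begin{lemma}
\label{lem theta}
We have $\int G_\pi\,d\mu_\pi = 0$ and $\int G_\pi G_{\pi'}\,d\mu_{\pi \cup \pi'} = \Theta_{\pi\pi'} + O(e^{-cn})$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eqn martingale}. Suppose that the origin of some cycle belongs to only one of $\pi, \pi'$. All other coordinates in that cycle are functions of $f(x_a)$, so the second integral also vanishes by \eqref{eqn martingale}. Two cases remain. Either $\pi = \pi'$ joins two cycles, and the integral is $\sigma^2$; or both pairs lie in one cycle with times $\{0, s\}$ and $\{0, s'\}$, and the integral is $\Gamma_{ss'}$.

So the integral follows the rule defining $\Theta$, except that pairs are oriented by their times. This matters only if both pairs lie in one cycle $a$. If both have cyclic distance less than $n_a/4$, their short arcs avoid the chosen gap, and the orientations agree. Otherwise one pair has length at least $n/4$ in either orientation. Then both rules give $\sigma^2\delta_{\pi\pi'} + O(e^{-cn})$, by Proposition \ref{prop gram}.
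\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cycles}]
Let $N = |I| \leq k^{\delta n}$. Define $T$ by $e^{C_1T} = k^{n/40}$, and put $\eps = e^{-T/10}$. Apply Proposition \ref{prop four points} to all the functions $b^\eps_\pi$, $G^\eps_\pi$, and $G^\eps_\pi G^\eps_{\pi'}$. There are at most $N^4$ of them, and each has norm at most $C\eps^{-8} \leq e^T$. If $\delta \leq 1/160$, the proportion of tuples that are exceptional for any of them is at most $k^{-n/5}$. Fix a tuple that is not exceptional.

Let $\Omega$ be the Galois orbit of $(z_i)_{i \in I}$, with its uniform probability measure. Let $\Omega' \subseteq \Omega$ consist of the conjugates whose coordinates are pairwise more than $\eps$ apart. The estimates for $b^\eps_\pi$, with Lemma \ref{lem returns} and (b), show that $\Omega \setminus \Omega'$ has measure $O(N^2\eps^c)$. For small $\delta$, the set $\Omega'$ is therefore nonempty, and so the $z_i$ are distinct.

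On $\Omega'$ we have $G_\pi = G^\eps_\pi$, and on all of $\Omega$ we have $|G^\eps_\pi| \leq CT$. By \eqref{eqn moments} and Lemma \ref{lem theta}, the Gram matrix of the functions $1$ and $G_\pi$ on $\Omega'$ differs from $1 \oplus \Theta$ in each entry by
\[
    O(N^2T^2\eps^c + e^{-cn}) = O(N^2e^{-cn}).
\]
The matrix has at most $N^2$ rows. If $\delta$ is small enough, then $N^4e^{-cn} \to 0$, so the Gram matrix is positive definite for large $n$.

Thus $1$ and the $G_\pi$ are linearly independent functions on $\Omega$. The shift $i \mapsto i + 1$ permutes the pairs, and $G_\pi = F_\pi - \frac1kF_{\pi + 1}$. So these functions lie in the span of $1$ and the $F_\pi$, which are equally many and hence also independent. If $\prod_\pi(z_i - z_j)^{e_\pi} = b \in K^\times$, then $\sum_\pi e_\pi F_\pi = \log|b|$ on $\Omega$. Therefore every $e_\pi$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sets}]
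Put $r = \lfloor N^\delta\rfloor$, and choose $z_1, \ldots, z_r$ independently and uniformly from the given set. Let $\eps = N^{-\kappa}$ with $\kappa > 0$ small. Apply Theorem \ref{thm yap}, with $\eta = \eps^9$, to each of the functions $b^\eps_\pi$, $F^\eps_\pi$, and $F^\eps_\pi F^\eps_{\pi'}$, where $\pi, \pi'$ are pairs of indices. A nonzero polynomial $Z$ vanishes at a random tuple with probability at most $(\deg Z)/N$. So with probability at least $1 - Cr^4\eps^{-C}/N$, all the Galois averages are within $C\eps$ of the integrals against product measure. For small $\kappa$ and $\delta$ this probability is positive, and we fix such a tuple.

By (b), the functions $1$ and $F_\pi$ are pairwise orthogonal for product measure, and the $F_\pi$ have the same positive norm. Define $\Omega'$ as in the previous proof. The Gram matrix of $1$ and the $F_\pi$ on $\Omega'$ differs from this diagonal matrix by $O(r^2\eps^c)$ in each entry. If $\delta$ is small compared with $\kappa$, it is positive definite for large $N$. As before, $z_1, \ldots, z_r$ have independent differences.
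\end{proof}

\begin{thebibliography}{99}

\bibitem{baker}
I. N. Baker, Fixpoints of polynomials and rational functions, \emph{J. London Math. Soc.}, \textbf{39} (1964), 615--622.

\bibitem{bass}
H. Bass, Generators and relations for cyclotomic units, \emph{Nagoya Math. J.}, \textbf{27} (1966), 401--407.

\bibitem{benedetto}
R. L. Benedetto, An elementary product identity in polynomial dynamics, \emph{Amer. Math. Monthly}, \textbf{108} (2001), 860--864.

\bibitem{BOSS}
A. B\'erczes, A. Ostafe, I. E. Shparlinski, J. H. Silverman, Multiplicative dependence among iterated values of rational functions modulo finitely generated groups, arXiv:1811.04971.

\bibitem{BS}
F. Beukers, H. P. Schlickewei, The equation $x + y = 1$ in finitely generated groups, \emph{Acta Arith.}, \textbf{78} (1996), 189--199.

\bibitem{bousch}
T. Bousch, \emph{Sur quelques probl\`emes de dynamique holomorphe}, Ph.D. thesis, Universit\'e de Paris-Sud, 1992.

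\bibitem{DS}
T.-C. Dinh, N. Sibony, Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings, in \emph{Holomorphic dynamical systems}, Lecture Notes in Math., \textbf{1998}, Springer (2010), 165--294.

\bibitem{DFH}
J. R. Doyle, P. Fili, T. Hyde, Dynatomic polynomials, necklace operators, and universal relations for dynamical units, arXiv:2108.09333.

\bibitem{ennola}
V. Ennola, On relations between cyclotomic units, \emph{J. Number Theory}, \textbf{4} (1972), 236--247.

\bibitem{fakhruddin}
N. Fakhruddin, The algebraic dynamics of generic endomorphisms of $\PP^n$, \emph{Algebra Number Theory}, \textbf{8} (2014), 587--608.

\bibitem{gao}
Y. Gao, Preperiodic dynatomic curves for $z \mapsto z^d + c$, arXiv:1304.4849.

\bibitem{gordin}
M. I. Gordin, The central limit theorem for stationary processes, \emph{Soviet Math. Dokl.}, \textbf{10} (1969), 1174--1176.

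\bibitem{HT}
B. Hutz, A. Towsley, Misiurewicz points for polynomial maps and transversality, \emph{New York J. Math.}, \textbf{21} (2015), 297--319.

\bibitem{KL}
D. S. Kubert, S. Lang, \emph{Modular units}, Grundlehren Math. Wiss., \textbf{244}, Springer (1981).

\bibitem{LS}
E. Lau, D. Schleicher, Internal addresses in the Mandelbrot set and irreducibility of polynomials, Stony Brook IMS preprint 1994/19.

\bibitem{milnor}
J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press (2006).

\bibitem{morton}
P. Morton, Galois groups of periodic points, \emph{J. Algebra}, \textbf{201} (1998), 401--428.

\bibitem{MS}
P. Morton, J. H. Silverman, Periodic points, multiplicities, and dynamical units, \emph{J. reine angew. Math.}, \textbf{461} (1995), 81--122.

\bibitem{MV}
P. Morton, F. Vivaldi, Bifurcations and discriminants for polynomial maps, \emph{Nonlinearity}, \textbf{8} (1995), 571--584.

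\bibitem{nark}
W. Narkiewicz, Polynomial cycles in algebraic number fields, \emph{Colloq. Math.}, \textbf{58} (1989), 151--155.

\bibitem{yap}
J. W. Yap, Quantitative equidistribution of small points for canonical heights, arXiv:2410.21679.

\end{thebibliography}
\end{document}
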